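\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cc}{cc}

\begin{document}
\title{The clique cover bound on minrank is asymptotically tight for almost all digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minrank of a digraph over a finite field is the length of its shortest scalar linear index code. It is at most the clique cover number, and for random digraphs the two are known to agree up to a constant factor. We show that their ratio tends to one. In particular, over any fixed finite field almost every digraph on $n$ vertices has minrank $(1+o(1))n/\log_2 n$.
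\end{abstract}

\section{Introduction}\label{sec:intro}

Several useful parameters of a digraph are obtained by optimizing over the matrices whose zero entries it prescribes. A square matrix $M$ \emph{fits} a digraph $D$ if $M_{ii}=1$ for every vertex $i$, and $M_{ij}=0$ whenever $i\neq j$ and $(i,j)$ is not an arc. The \emph{minrank} $\minrk_q(D)$ is the least rank of a matrix over $\F_q$ which fits $D$. Haemers \cite{haemers} introduced this parameter to bound the Shannon capacity.

Minrank also solves a problem in communication. A sender holds $n$ symbols of $\F_q$. Receiver $i$ wants symbol $i$, and already knows symbol $j$ for each arc $(i,j)$. Bar-Yossef, Birk, Jayram and Kol \cite{bbjk} showed that the shortest linear broadcast which satisfies every receiver has length equal to the minrank. Such a broadcast is called a scalar linear index code.

A \emph{clique} of $D$ is a set of vertices with both arcs present between every two of them. The \emph{clique cover number} $\cc(D)$ is the least number of cliques which partition the vertices. Using one all-ones block for each clique gives
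\begin{equation}\label{eq:cc}
\minrk_q(D)\leq \cc(D).
\end{equation}
This bound can be very weak for special digraphs, and Lubetzky and Stav \cite{ls} raised the problem of finding the minrank in the random case. Let $D(n,p)$ be the digraph on $n$ vertices in which each of the $n(n-1)$ possible arcs is present independently with probability $p$.

\begin{question}\label{qu:main}
For fixed $p$ and $q$, is the bound (\ref{eq:cc}) asymptotically tight for $D(n,p)$?
\end{question}

Haviv and Langberg \cite{hl} gave a lower bound of order $\sqrt n$ for the minrank of a random graph. Golovnev, Regev and Weinstein \cite{grw} proved that $\minrk_q(D(n,p))$ has order $n/\log n$, so (\ref{eq:cc}) is tight up to a constant factor. Alon, Balla, Gishboliner, Mond and Mousset \cite{abgmm} found the order of magnitude for undirected random graphs over every field. We show that the answer to Question \ref{qu:main} is yes: with probability tending to one,
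$$\minrk_q(D(n,p))=(1+o(1))\frac{n\log(1/p)}{\log n}=(1+o(1))\cc(D(n,p)).$$

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown. The \emph{weight} $|c|$ of a vector $c$ is the size of its support $\supp c$. We write $c^K$ for the vector which agrees with $c$ on the set $K$ and is zero elsewhere.

Let $M$ be a matrix over $\F_q$ with ones on its diagonal, whose rows and columns are indexed by a nonempty set $X\subseteq\{1,\ldots,n\}$. Its $i$th row is $M_i$, and the elements of its row space are called \emph{words}. The \emph{size} of $M$ is its number of nonzero entries, and the \emph{ratio} of $M$ is $|X|/\rank M$.

The method of \cite{grw} is to find a principal submatrix with a sparse row basis and a sparse column basis, and to use the fact that these bases determine it. For size $s$ and ratio $m$, each basis has about $s/m$ nonzero entries. Locating them contributes about $n^{2s/m}$ to a union bound, while the matrix fits with probability about $p^s$. Such a count can reach only half of the clique cover number.

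We will record the row basis alone. The difficulty is that a row space may contain many words of small weight, so it need not determine the rows. We show that when there are many candidates for a row, some of them share a smaller common part which becomes a word once a few coordinates are deleted. Replacing rows by such parts leads to a matrix for which the row space leaves few choices.

The lower bound allows $p\in(0,1)$ and the prime power $q$ to depend on $n$, provided that
\begin{equation}\label{eq:range}
\log\frac{q}{p(1-p)}=o\left(\frac{\log n}{\log\log n}\right).
\end{equation}
Fix $0<\gamma<1$ and put
$$L=\log n,\qquad \lambda=\log(1/p),\qquad m_0=\frac{(1+\gamma)L}{\lambda},$$
$$\eta=\frac{\gamma}{12(1+\gamma)},\qquad \kappa=\frac{qL^3}{1-p},\qquad \varepsilon=\min\left\{1,\frac{\eta\lambda}{\log\kappa}\right\}.$$
We assume throughout that $n$ is sufficiently large. By (\ref{eq:range}) we have $q\leq n^\gamma$, and both $\lambda$ and $\log\kappa$ are $o(L/\log L)$. Hence $\varepsilon m_0/\log L\to\infty$. Since $p^{m_0}=n^{-1-\gamma}$, we obtain the following.

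\begin{observation}\label{obs:parameters}
If $m\geq m_0$, then $qnp^m\leq1$, $\varepsilon m\geq4$, and $12e^{-\varepsilon m/4}\leq L^{-2}$.
\end{observation}

The lower bound uses two known theorems. The first is a special case of Edmonds' description of the base polytope of a matroid.

\begin{theorem}[\cite{edmonds}]\label{thm:edmonds}
Let $(x_j)_{j\in X}$ be a finite family of vectors of rank $|X|/m$. Suppose that $(x_j)_{j\in Y}$ has rank at least $|Y|/m$ for every $Y\subseteq X$. Then there is a random set $B\subseteq X$ which always indexes a basis of the span and satisfies $\Pr(j\in B)=1/m$ for every $j\in X$.
\end{theorem}

A random set $Z$ is \emph{$\sigma$-spread} if $\Pr(A\subseteq Z)\leq\sigma^{|A|}$ for every set $A$. A \emph{value} of $Z$ is a set which it equals with positive probability. A \emph{$\theta$-random subset} of a set contains each element independently with probability $\theta$. The second theorem is the spread form of the main result of Frankston, Kahn, Narayanan and Park, which builds on work of Alweiss, Lovett, Wu and Zhang \cite{alwz}.

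\begin{theorem}[\cite{fknp}]\label{thm:spread}
There is an absolute constant $K_0$ with the following property. Let $Z$ be a $\sigma$-spread random subset of a set $S$, where $|S|\leq n$ and $n\geq2$. If $\theta=K_0\sigma\log n\leq1$, then a $\theta$-random subset of $S$ contains a value of $Z$ with probability at least $1/2$.
\end{theorem}

\begin{lemma}\label{lem:avoid}
Let $Z$ be an $(\eta L^3)^{-1}$-spread random subset of $S$, where $|S|\leq n$. With probability at least $1-n^{-3}$, a $\frac12$-random subset $T$ of $S$ is disjoint from some value of $Z$.
\end{lemma}

\begin{proof}
Let $\theta=K_0/(\eta L^2)$ and $h=\lceil3\log_2n\rceil$. By Theorem \ref{thm:spread}, the union of $h$ independent $\theta$-random subsets contains a value of $Z$ with probability at least $1-2^{-h}$. This union is a $\theta'$-random subset with $\theta'\leq h\theta\leq1/2$. Thus the same bound holds for the $\frac12$-random subset $S\setminus T$.
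\end{proof}

\section{Balanced matrices}\label{sec:balanced}

Call $M$ \emph{balanced} if none of its principal submatrices has a larger ratio than $M$. As in \cite{grw}, we begin by passing to a suitable principal submatrix. Choosing one of largest ratio gives the next observation.

\begin{observation}\label{obs:balanced}
Every matrix with ones on its diagonal has a balanced principal submatrix whose ratio is at least as large.
\end{observation}

In this section and the next, $M$ is a balanced matrix indexed by $X$. It has order $N$, rank $k$, ratio $m=N/k\geq m_0$, size $s$, and row space $C$.

\begin{lemma}\label{lem:balanced}
The following statements hold.
\begin{itemize}
\item[(a)] $C$ has a basis whose total weight is at most $s/m$.
\item[(b)] The supports of the words in a $d$-dimensional subspace of $C$ cover at least $md$ coordinates. In particular, $s\geq mN$.
\item[(c)] If the words of a set $\mathcal G\subseteq C$ all agree on $K\subseteq X$, then
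$$\sum_{c\in\mathcal G}p^{|\supp c\setminus K|}\leq e.$$
\end{itemize}
\end{lemma}

\begin{proof}
The principal submatrix on any $Y\subseteq X$ has rank at least $|Y|/m$. So Theorem \ref{thm:edmonds} applies both to the rows and to the columns of $M$. The random row basis has expected total weight $s/m$, which proves (a).

Now let $B$ index the random column basis. Every column is a combination of those in $B$, so a word is determined by its restriction to $B$. If a $d$-dimensional subspace of $C$ is supported on $R$, it follows that $|B\cap R|\geq d$. Taking expectations gives $|R|/m\geq d$. In particular every row has weight at least $m$, and (b) follows.

For (c), convexity gives
$$p^{|\supp c\setminus K|}\leq\E\,p^{m|\supp c\cap(B\setminus K)|}.$$
For each $B$, distinct words of $\mathcal G$ have distinct restrictions to $B\setminus K$. Hence the sum in (c) is at most $(1+(q-1)p^m)^k\leq\exp(qnp^m)$. This is at most $e$ by Observation \ref{obs:parameters}.
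\end{proof}

For $T\subseteq X$, let $R(T)$ be the union of the supports of all words which vanish on $T$. Enlarging $T$ can only make $R(T)$ smaller.

\begin{observation}\label{obs:agree}
Two words which agree on $T$ also agree outside $R(T)$.
\end{observation}

We next show that $R(T)$ is small when $T$ is random. The argument is of the kind used by Karger \cite{karger} for sampling in matroids.

\begin{lemma}\label{lem:sampling}
If $T$ is an $(\varepsilon/2)$-random subset of $X$, then $\E|R(T)|\leq Ne^{-\varepsilon m/4}$.
\end{lemma}

\begin{proof}
Give the elements of $X$ independent exponential arrival times of rate one, and let $T_\tau$ be the set which has arrived by time $\tau$. Let $f(\tau)$ be the expected dimension of the space of words vanishing on $T_\tau$. This dimension drops by one when an element of $R(T_\tau)$ arrives, and is unchanged by other arrivals. By Lemma \ref{lem:balanced}(b),
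$$f'(\tau)=-\E|R(T_\tau)|\leq-mf(\tau).$$
Thus $f(\tau)\leq ke^{-m\tau}$. Since $|R(T_\tau)|$ is nonincreasing, integration from $\varepsilon/4$ to $\varepsilon/2$ gives
$$\frac{\varepsilon}{4}\,\E|R(T_{\varepsilon/2})|\leq f(\varepsilon/4)\leq ke^{-\varepsilon m/4}.$$
The set $T_{\varepsilon/2}$ is a $\theta$-random subset with $\theta=1-e^{-\varepsilon/2}\leq\varepsilon/2$, so $\E|R(T)|\leq\E|R(T_{\varepsilon/2})|$. Finally $4k/\varepsilon\leq N$, because $\varepsilon m\geq4$.
\end{proof}

\section{Irreducible words}\label{sec:irreducible}

Fix a set $S\subseteq X$, and let $T$ be a $\frac12$-random subset of $S$. A word $c$ with $c_i=1$ is \emph{reducible at $i$} if there is a set $K$ with
$$i\in K\subseteq\supp c\qquad\text{and}\qquad|K|\leq(1-\eta)|c|$$
such that, with probability at least $1/2$, the vector $c^K$ agrees outside $R(T)$ with some word of $C$. Otherwise $c$ is \emph{irreducible at $i$}. This definition depends on $C$ and $S$, but it involves no digraph and no further information about $M$.

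The following lemma is the main step. Its proof extracts a spread subfamily by maximizing a weighted size, a device used in \cite{alwz,kz}. We then use linearity to turn the common part of that subfamily into a word.

\begin{lemma}\label{lem:list}
Let $i\in X$, and let $w$ and $t$ be nonnegative integers. There are at most $e\kappa^tp^{-2\eta w}$ words $c$ which are irreducible at $i$ and satisfy $c_i=1$, $|c|=w$ and $|\supp c\cap S|=t$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of these words, and assume it is nonempty. For a nonempty $\mathcal G\subseteq\mathcal F$, let $K(\mathcal G)$ be the set of coordinates at which all words of $\mathcal G$ have the same nonzero entry. Choose $\mathcal G$ to maximize
$$|\mathcal G|\,\kappa^{|K(\mathcal G)\cap S|}\,p^{-\eta|K(\mathcal G)|},$$
and put $K=K(\mathcal G)$. Note that $i\in K$, $|K|\leq w$ and $|K\cap S|\leq t$. Comparing $\mathcal G$ with $\mathcal F$ gives
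\begin{equation}\label{eq:FG}
|\mathcal F|\leq|\mathcal G|\,\kappa^tp^{-\eta w}.
\end{equation}

Prescribe nonzero entries on a set $A\subseteq X\setminus K$. By maximality, the proportion of words of $\mathcal G$ having these entries is at most $\kappa^{-|A\cap S|}p^{\eta|A|}$. We use this in two ways. First, if $A\subseteq S\setminus K$, then summing over the possible entries shows that the proportion of words with $A\subseteq\supp c$ is at most $(q/\kappa)^{|A|}$. Second, for $j\in X\setminus K$ and nonzero $a\in\F_q$, the set
$$\mathcal G_{j,a}=\{c\in\mathcal G:c_j\neq a\}$$
contains a proportion at least $1-p^\eta\geq\eta(1-p)$ of $\mathcal G$.

Write $Z(c)=(\supp c\cap S)\setminus K$. Let $c$ be uniformly distributed on $\mathcal G$, or on any one of the sets $\mathcal G_{j,a}$. Then for every nonempty $A$,
$$\Pr(A\subseteq Z(c))\leq\frac{(q/\kappa)^{|A|}}{\eta(1-p)}\leq(\eta L^3)^{-|A|}.$$
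Call a word $c\in\mathcal G$ \emph{clean} if $Z(c)\cap T=\emptyset$. We have considered at most $nq\leq n^2$ sets of words. By Lemma \ref{lem:avoid}, with probability at least $1-1/n$ each of them contains a clean word.

Suppose this happens. Clean words agree on $K$ and vanish on $T\setminus K$. Thus they agree on $T$, and by Observation \ref{obs:agree} they agree outside $R(T)$. Let $c^*$ be clean and let $j\in X\setminus(K\cup R(T))$. If $c^*_j=a\neq0$, then $c^*$ differs at $j$ from a clean word of $\mathcal G_{j,a}$, which is impossible. So $c^*_j=0$. Therefore $c^*$ agrees with $c^K$ outside $R(T)$, for every $c\in\mathcal G$.

The set $K$ does not depend on $T$, and the words of $\mathcal G$ are irreducible at $i$. It follows that $|K|>(1-\eta)w$. Each word of $\mathcal G$ then has fewer than $\eta w$ nonzero entries outside $K$, so Lemma \ref{lem:balanced}(c) gives $|\mathcal G|\leq ep^{-\eta w}$. Now apply (\ref{eq:FG}).
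\end{proof}

\section{Stable matrices}\label{sec:stable}

A balanced matrix $M$ of size $s$ and ratio at least $m_0$, indexed by $X$, is \emph{stable} if there is a set $S\subseteq X$ such that
\begin{itemize}
\item $\sum_{i\in X}|\supp M_i\cap S|\leq3\varepsilon s$, and
\item with respect to $S$, the rows $M_i$ which are reducible at $i$ have total weight at most $\eta s$.
\end{itemize}
We first show that a matrix which is not stable can be made sparser with almost no loss in its ratio.

\begin{lemma}\label{lem:reduce}
Let $M$ be balanced, with size $s$ and ratio $m\geq m_0$, and suppose that $M$ fits an induced subdigraph of $D$. If $M$ is not stable, then some matrix of size at most $(1-\eta^2/4)s$ and ratio at least $(1-L^{-2})m$ fits an induced subdigraph of $D$.
\end{lemma}

\begin{proof}
Let $M$ be indexed by $X$, with $|X|=N$. Take an $\varepsilon$-random subset $S$ of $X$ and a $\frac12$-random subset $T$ of $S$. Then $T$ is an $(\varepsilon/2)$-random subset of $X$. By Lemma \ref{lem:sampling} and Markov's inequality, we can fix $S$ so that
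$$\sum_{i\in X}|\supp M_i\cap S|\leq3\varepsilon s\qquad\text{and}\qquad\E\big(|R(T)|\bigm|S\big)\leq3Ne^{-\varepsilon m/4}.$$
Since $M$ is not stable, its reducible rows have total weight $s_0>\eta s$. For each reducible row $M_i$, fix a set $K_i$ as in the definition. Say that this row \emph{succeeds} if $M_i^{K_i}$ agrees with a word outside $R(T)$.

Let $W$ be the total weight of the rows which succeed. Then $W\leq s_0$ and $\E W\geq s_0/2$, so $\Pr(W\geq s_0/4)\geq1/3$. Also $|R(T)|>12Ne^{-\varepsilon m/4}$ with probability at most $1/4$. By Observation \ref{obs:parameters}, there is a choice of $T$ with $W\geq\eta s/4$ and $|R(T)|\leq N/L^2$.

Replace each row $M_i$ which succeeds by $M_i^{K_i}$, and then delete the rows and columns indexed by $R(T)$. The new matrix has ones on its diagonal and no new nonzero entries, so it fits an induced subdigraph of $D$. Its size is at most $s-\eta W\leq(1-\eta^2/4)s$. Each of its rows is the restriction of a word to $X\setminus R(T)$, so its rank is at most that of $M$. Its order is at least $(1-L^{-2})N$, which gives the bound on the ratio.
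\end{proof}

\begin{lemma}\label{lem:findstable}
If a matrix of ratio at least $(1+2\gamma)L/\lambda$ fits an induced subdigraph of $D$, then some stable matrix fits an induced subdigraph of $D$.
\end{lemma}

\begin{proof}
Apply Observation \ref{obs:balanced} and Lemma \ref{lem:reduce} alternately. The size always lies between $1$ and $n^2$, so Lemma \ref{lem:reduce} can be applied at most $8L/\eta^2$ times. Throughout the process the ratio is at least
$$\left(1-\frac{8}{\eta^2L}\right)\frac{(1+2\gamma)L}{\lambda}\geq m_0.$$
Hence the process can end only at a stable matrix.
\end{proof}

\begin{lemma}\label{lem:count}
With probability at least $1-1/n$, no stable matrix fits an induced subdigraph of $D(n,p)$.
\end{lemma}

\begin{proof}
Fix the order $N$, the rank $k$ and the size $s$. We may assume that $m=N/k\geq m_0$ and, by Lemma \ref{lem:balanced}(b), that $u=s/m\geq N$. For each stable matrix $M$ with these parameters, choose a set $S$ as in the definition. Let $J$ be the set of $i$ for which $M_i$ is irreducible at $i$. The \emph{record} of $M$ consists of
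\begin{itemize}
\item the index set $X$ and the row space $C$,
\item the sets $S$ and $J$, and the numbers $w_i=|M_i|$ and $t_i=|\supp M_i\cap S|$ for $i\in X$,
\item the rows $M_i$ for $i\in J$.
\end{itemize}
We count the possible records in this order.

There are at most $(en/N)^N\leq(en/N)^u$ choices for $X$. By Lemma \ref{lem:balanced}(a), $C$ is the row space of a $k\times N$ matrix with at most $u$ nonzero entries. For any $0<z\leq1$, the number of such matrices is at most $z^{-u}(1+qz)^{kN}$. Taking $z=1/(qk)$ bounds this by $(qk)^ue^N\leq(eqk)^u$. Since $k\leq N$ and $m\geq m_0$, the number of pairs $(X,C)$ is at most
$$(e^2qn)^{s/m}\leq\exp\left(\left(\frac{1}{1+\gamma}+o(1)\right)\lambda s\right).$$
Here and below, $o(1)$ is uniform in $N$, $k$ and $s$.

There are at most $4^N$ choices for $S$ and $J$. The $w_i$ are positive integers with sum $s$, so there are at most $(es/N)^N$ choices for them. There are then at most $\prod_i(w_i+1)\leq(2s/N)^N$ choices for the $t_i$.

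Given these data, Lemma \ref{lem:list} bounds the number of choices for the rows indexed by $J$ by
$$\prod_{i\in J}e\kappa^{t_i}p^{-2\eta w_i}\leq e^N\kappa^{3\varepsilon s}p^{-2\eta s}\leq\exp(N+5\eta\lambda s).$$

These rows have at least $(1-\eta)s-N$ nonzero entries off the diagonal, and each such entry requires a different arc. So the probability that some matrix with a given record fits is at most $p^{(1-\eta)s-N}$. Summing over the records, we obtain at most
$$\exp\left(\left(\frac{1}{1+\gamma}-1+6\eta+o(1)\right)\lambda s+N\left(2\log\frac sN+\lambda+5\right)\right).$$

The function $(2\log y+\lambda+5)/y$ decreases for $y\geq1$, and $s/N\geq L/\lambda\geq1$. Therefore the last term in the exponent is at most
$$\frac{2\log(L/\lambda)+\lambda+5}{L}\,\lambda s.$$
This is $o(\lambda s)$, by (\ref{eq:range}) and the inequality $\lambda\geq1-p$. Also $1/(1+\gamma)-1=-12\eta$. Thus the probability for the given $N$, $k$ and $s$ is at most $e^{-5\eta\lambda s}$.

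Finally, $s\geq mN\geq m_0^2$, so $\lambda s\geq m_0L$. There are at most $n^4$ triples $(N,k,s)$, and so the total probability is at most $n^{4-5\eta m_0}$. This is at most $1/n$, since $m_0\to\infty$.
\end{proof}

Lemmas \ref{lem:findstable} and \ref{lem:count} together prove the lower bound, for all induced subdigraphs $D[X]$ at once.

\begin{theorem}\label{thm:lower}
Fix $0<\gamma<1$, let $p$ and $q$ satisfy (\ref{eq:range}), and let $D=D(n,p)$ with $n$ sufficiently large. With probability at least $1-1/n$, every nonempty set $X$ of vertices satisfies
$$\minrk_q(D[X])>\frac{|X|\log(1/p)}{(1+2\gamma)\log n}.$$
\end{theorem}

\begin{theorem}\label{thm:main}
Fix $0<p<1$, and let $q$ be a prime power with $\log q=o(\log n/\log\log n)$. With probability tending to one, both $\minrk_q(D(n,p))$ and $\cc(D(n,p))$ are
$$(1+o(1))\frac{n\log(1/p)}{\log n}.$$
\end{theorem}

\begin{proof}
Since $\gamma$ is arbitrary, Theorem \ref{thm:lower} gives the lower bound on the minrank. By (\ref{eq:cc}) it remains to bound the clique cover number from above.

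Join two vertices when at least one of the two arcs between them is missing. This gives the undirected random graph $G(n,1-p^2)$, and its chromatic number is $\cc(D(n,p))$. Bollob\'as \cite{bollobas} proved that for fixed $0<r<1$, with probability tending to one, $G(n,r)$ has chromatic number $(1+o(1))n\log(1/(1-r))/(2\log n)$. Taking $r=1-p^2$ completes the proof.
\end{proof}

\section{Integer matrices}\label{sec:integer}

Theorem \ref{thm:lower} allows the field to grow and vertices to be deleted. It therefore gives the same bound in characteristic zero, for integer matrices whose diagonal entries are not too large.

\begin{theorem}\label{thm:integer}
Fix $0<p<1$ and $b\geq1$. With probability tending to one, the following holds for $D=D(n,p)$. Let $M$ be an $n\times n$ integer matrix whose nonzero off-diagonal entries lie on arcs of $D$, and suppose that $0<|M_{ii}|\leq\exp(\log^bn)$ for every $i$. Then the rank of $M$ over the rationals is at least $(1-o(1))n\log(1/p)/\log n$.
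\end{theorem}

\begin{proof}
Consider the first $\lceil L^{b+1}\rceil$ primes. They are bounded by a fixed power of $L$, so they satisfy (\ref{eq:range}) uniformly. For fixed $\gamma$, with probability tending to one, the conclusion of Theorem \ref{thm:lower} holds for all of them.

Each $M_{ii}$ has at most $2L^b$ prime divisors. Hence one of these primes, say $q$, divides at most $2n/L$ diagonal entries. Delete the corresponding rows and columns, reduce modulo $q$, and scale the rows to put ones on the diagonal. None of these steps increases the rank. The resulting matrix fits an induced subdigraph on at least $(1-2/L)n$ vertices, and the result follows from Theorem \ref{thm:lower}.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} answers Question \ref{qu:main}. For almost every pattern of side information, no scalar linear code over a fixed finite field is shorter by a constant factor than the code which sends one sum for each clique of an optimal cover.

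Our proof counts the entries of a sparse basis as well as their positions. For this reason it does not cover very large finite fields or arbitrary real matrices.

\begin{question}
Does Theorem \ref{thm:main} hold over every field?
\end{question}

We have also made no attempt to optimize the error term.

\begin{question}
How large is $\cc(D)-\minrk_2(D)$ for $D=D(n,1/2)$?
\end{question}

Finally, the argument relies on the row space having a short description, and it gives no bound for nonlinear codes or for vector linear codes with long blocks.

\begin{question}
Can such codes beat the clique cover bound by a constant factor for $D(n,1/2)$?
\end{question}

\end{document}
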